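\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\punif}{\vec p_{\mathrm{unif}}}
\allowdisplaybreaks

\title{Stability in Fill's spectral gap problem}
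\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among adjacent-transposition chains on $\Sn$ with a regular parameter vector $\vec p$, the smallest spectral gap is that of the uniform chain, $\lambda_*$. The minimizers are known to be the vectors with a neutral label, and the multiplicity of $\lambda_*$ is known as well.

We prove a two-sided quantitative form of these results. For every regular $\vec p$, the amounts by which the first $n-1$ nonzero eigenvalues of the Laplacian exceed $\lambda_*$ agree, up to factors polynomial in $n$, with the eigenvalues of a weighted Laplacian on the $n$ labels. We deduce that a vector at distance $\delta$ from the minimizers has gap at least $\lambda_*+n^{-O(1)}\min\{\delta^2,(2p_{1,n})^{-n}\}$, and we show that this is optimal up to the polynomial factor. This disproves Fill's conjecture that the gap is monotone and convex along segments ending at the uniform vector. We also determine the equality cases of the Greaves--Zhu bound, with multiplicities, without assuming regularity.
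\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\ge3$. A \emph{parameter vector} is a family $\vec p=(p_{i,j})_{i\ne j}$ of numbers in $(0,1)$, indexed by labels $i,j\in[n]$, with $p_{i,j}+p_{j,i}=1$. From a permutation $x=(x_1,\dots,x_n)\in\Sn$, the adjacent-transposition chain of Fill \cite{Fill} picks $r\in[n-1]$ uniformly and exchanges $x_r$ and $x_{r+1}$ with probability $p_{x_{r+1},x_r}$. Write $x^{\tau_r}$ for the result of this exchange. The transition matrix is $K=K(\vec p)=I-L$, where
\[
L=\frac1{n-1}\sum_{r=1}^{n-1}F_r,\qquad (F_rf)(x):=p_{x_{r+1},x_r}\bigl(f(x)-f(x^{\tau_r})\bigr).
\]
The chain is irreducible, and it is reversible with respect to the probability measure $\mu(x)\propto\prod_{r<t}p_{x_r,x_t}$. We list the eigenvalues of $L$ as $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots\le1$, so that the spectral gap of $K$ is $\lambda_K=\lambda_1$.

\begin{definition}
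The vector $\vec p$ is \emph{regular} if $1/2\le p_{i',j'}\le p_{i,j}$ whenever $i\le i'<j'\le j$. A label $c$ is \emph{neutral} if $p_{c,j}=1/2$ for all $j\ne c$. The number of neutral labels is denoted by $N(\vec p)$.
\end{definition}

For the vector $\punif$ with all entries $1/2$, the gap is
\[
\lambda_*:=\frac{1-\cos(\pi/n)}{n-1};
\]
see Wilson \cite{Wilson}. Fill conjectured that no regular vector has a smaller gap, and Greaves and Zhu \cite{GZ} proved this. For a triple of labels $T=\{i,j,k\}$, let
\[
s_T:=p_{i,j}p_{j,k}p_{k,i}+p_{k,j}p_{j,i}p_{i,k},\qquad q_T:=1-4s_T,\qquad m_{\vec p}:=\max_T\sqrt{s_T}.
\]
They showed that every parameter vector satisfies
\begin{equation}\label{eq:GZ}
\lambda_K\ge\frac{1-2m_{\vec p}\cos(\pi/n)}{n-1},
\end{equation}
and regular vectors have $m_{\vec p}\le1/2$. We refer to \cite{GZ,GLV} for earlier work and for results on mixing times. Fill's conjectured description of the equality cases was then established by Jain and Mizgerd \cite{JM}, and also in \cite{GZ}.

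\begin{theorem}[{\cite[Theorem~1.8]{JM}, \cite[Theorems~1.4 and~1.5]{GZ}}]\label{thm:JM}
Let $\vec p$ be regular. The multiplicity of $\lambda_*$ as an eigenvalue of $L$ is $n-1$ if $N(\vec p)\in\{n-2,n\}$, and is $N(\vec p)$ otherwise. In particular, $\lambda_K=\lambda_*$ if and only if $\vec p$ has a neutral label.
\end{theorem}

This theorem gives no estimate for $\lambda_K-\lambda_*$ in the absence of a neutral label, and \eqref{eq:GZ} gives none as soon as one triple has $q_T=0$. The last conjecture in Fill's note concerns the behavior of the gap away from the minimizers.

\begin{conjecture}[{\cite[Stronger conjectures~(d)]{Fill}}]\label{conj:mono}
For every regular $\vec p$, the spectral gap of $K((1-t)\vec p+t\punif)$ is a nonincreasing and convex function of $t\in[0,1]$.
\end{conjecture}

Our main result determines $\lambda_k-\lambda_*$ up to polynomial factors for all $k\le n$. We write $A\lesssim B$ if $A\le n^CB$ for an absolute constant $C$, and $A\approx B$ if $A\lesssim B\lesssim A$. In particular, $C$ never depends on $\vec p$.

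\begin{definition}
For $T\subseteq[n]$, let $\mu_T$ be the probability under $\mu$ that the labels of $T$ occupy consecutive positions, in any order. For $\phi\in\R^n$, set
\[
\mc D(\phi):=\sum_{|T|=3}q_T\,\mu_T\sum_{\{i,j\}\subset T}(\phi_i-\phi_j)^2 .
\]
Let $\theta_1\le\dots\le\theta_{n-1}$ be the eigenvalues of this quadratic form on $\one^\perp=\{\phi:\sum_i\phi_i=0\}$, with respect to the Euclidean norm $|\cdot|$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\vec p$ be regular. Then
\begin{enumerate}
\item $\lambda_k-\lambda_*\approx\theta_k$ for every $1\le k\le n-1$;
\item $\lambda_n-\lambda_*\approx1$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:JM} follows by counting the $\theta_k$ that vanish (see Remark~\ref{rem:recover}). To obtain a bound in terms of the entries of $\vec p$ alone, let
\[
\delta(\vec p):=\min_{c}\max_{j\ne c}|2p_{c,j}-1|.
\]
For regular $\vec p$, this is twice the $\ell^\infty$ distance from $\vec p$ to the set of regular vectors with a neutral label.

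\begin{theorem}\label{thm:stability}
Every regular $\vec p$ satisfies
\begin{equation}\label{eq:stability}
\lambda_K-\lambda_*\gtrsim\min\bigl\{\delta(\vec p)^2,\ (2p_{1,n})^{-n}\bigr\}.
\end{equation}
Conversely, whenever $0<\delta\le2p-1<1$, there is a regular $\vec p$ with $\delta(\vec p)\ge\delta$ and $p_{1,n}\le p$ for which $\lambda_K-\lambda_*\lesssim\min\{\delta^2,(2p)^{-n}\}$.
\end{theorem}

Thus the infimum of $\lambda_K-\lambda_*$ over regular vectors with $\delta(\vec p)\ge\delta$ is $\approx\min\{\delta^2,2^{-n}\}$. A vector can therefore be far from every minimizer and still have a gap exponentially close to $\lambda_*$. Weakening the biases of such a vector increases its gap, which gives the following.

\begin{corollary}\label{cor:mono}
For all sufficiently large $n$, both the monotonicity and the convexity in Conjecture~\ref{conj:mono} fail.
\end{corollary}

For exact equality, we can dispense with regularity and cover the whole range in which \eqref{eq:GZ} is nontrivial.

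\begin{theorem}\label{thm:general}
Let $\vec p$ be any parameter vector, and let $m\ge m_{\vec p}$ satisfy $2m\cos(\pi/n)<1$. The multiplicity of $(1-2m\cos(\pi/n))/(n-1)$ as an eigenvalue of $L$ is one less than the number of connected components of the hypergraph on $[n]$ whose edges are the triples $T$ with $s_T<m^2$.
\end{theorem}

Taking $m=m_{\vec p}$, equality holds in \eqref{eq:GZ} exactly when this hypergraph is disconnected. For example, the non-regular vector $p_{i,j}=\frac12+\frac1{4(j-i)}$, whose biases have the form familiar from Young's seminormal representations, has $s_T=1/4$ for every $T$. It has no neutral label, yet $\lambda_*$ has multiplicity $n-1$.

We have not optimized the polynomial factors in Theorems~\ref{thm:main} and~\ref{thm:stability}, and we do not determine $\lambda_K-\lambda_*$ up to absolute constants.

\subsection*{Overview of the proof}
Like \cite{GZ,JM}, we compare $\ip g{L^2g}$ with $\ip g{Lg}$. We write the deficit in the Greaves--Zhu inequality as a sum of squares (Proposition~\ref{prop:sos}). A small deficit forces approximate versions of the local relations used in \cite{JM}. That paper applies them in the first three positions, where any three labels can be placed. This does not suffice for our purposes, because the labels that matter may be very unlikely to meet there, so we work at all positions at once.

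The key step is to slide an adjacent pair of labels through the rest of the permutation until it meets a third label with which it has a large $q_T$. The error made in each step is paid for by the deficit (Proposition~\ref{prop:slide}). It follows that the gradients of a near-extremal $g$ are described by a single vector $\phi\in\R^n$, and that the deficit controls $\mc D(\phi)$. This gives the lower bounds in Theorem~\ref{thm:main}. The test functions for the upper bounds are combinations of Wilson's eigenfunctions \cite{Wilson}, together with a version of the exceptional eigenfunction in \cite[Proposition~6.8]{JM}.

Theorem~\ref{thm:stability} then reduces to showing that, for any split of the labels into two classes, a biased pair from different classes is adjacent with probability that is not too small (Proposition~\ref{prop:cut}). For Theorem~\ref{thm:general}, we build eigenfunctions by transporting $\phi$ along the permutation.

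\section{Preliminaries}

Inner products, norms and expectations on $\R^{\Sn}$ are taken with respect to $\mu$ unless stated otherwise. For $x\in\Sn$, let $S_r=\{x_1,\dots,x_r\}$ and $T_r=\{x_r,x_{r+1},x_{r+2}\}$. We write $\phi(i)$ and $\phi_i$ interchangeably, and we regard expressions such as $\phi(x_r)$ and $s_{T_r}$ as functions of $x$.

By \cite[Lemmas~2.1 and~2.3]{GZ}, $F_r$ is the orthogonal projection onto the orthogonal complement $W_r$ of the $\tau_r$-invariant functions, and $F_rF_t=F_tF_r$ when $|r-t|>1$. For regular $\vec p$, the bound $\lambda_K\ge\lambda_*$ gives the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\norm{f-\E f}^2\lesssim\sum_{r=1}^{n-1}\norm{F_rf}^2 .
\end{equation}
The restriction of a regular vector to a subset of the labels is regular. Applying the same bound conditionally on $x_1$ (it is trivial for two labels), we get
\begin{equation}\label{eq:poincare1}
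\norm{f-\E[f\mid x_1]}^2\lesssim\sum_{r=2}^{n-1}\norm{F_rf}^2 .
\end{equation}

For $1\le r\le n-2$, let $G_r=\langle\tau_r,\tau_{r+1}\rangle$. Each $G_r$-orbit has six elements, and $T_r$ is constant on it. Both $F_r$ and $F_{r+1}$ act separately on each orbit. Let $Z_r:=W_r\cap W_{r+1}$, and let $\Pi_r$ be the orthogonal projection onto $Z_r$.

\begin{lemma}\label{lem:orbit}
On each $G_r$-orbit, $Z_r$ is the line spanned by $\sgn/\mu$. If $y\in W_r\cap Z_r^\perp$, then $F_rF_{r+1}y=s_{T_r}y$, and hence $\norm{F_{r+1}y}^2=\ip y{s_{T_r}y}$. The same holds with $W_r,F_r$ and $W_{r+1},F_{r+1}$ interchanged.
\end{lemma}

\begin{proof}
Restrict to an orbit with triple $T$. There $F_r+F_{r+1}$ has eigenvalues $0$, $2$ and $1\pm\sqrt{s_T}$, the last two with multiplicity two \cite[Corollary~2.5]{JM}. Let $M$ be the $3\times3$ matrix of inner products between orthonormal bases of $W_r$ and $W_{r+1}$. Then $F_r+F_{r+1}$ has the same spectrum as $\left(\begin{smallmatrix}I&M\\M^\top&I\end{smallmatrix}\right)$, so the singular values of $M$ are $1,\sqrt{s_T},\sqrt{s_T}$. Hence $F_rF_{r+1}$ has eigenvalues $1,s_T,s_T$ on $W_r$. Here $s_T<1$, and the eigenspace for $1$ is $Z_r$. Finally, $\sgn/\mu$ is orthogonal to every function that is $\tau_r$-invariant or $\tau_{r+1}$-invariant, so it lies in $Z_r$.
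\end{proof}

Define the \emph{bias} $a_{i,j}:=2p_{i,j}-1=-a_{j,i}$. Expanding the definitions gives
\begin{equation}\label{eq:sq}
s_{\{i,j,k\}}=p_{i,j}p_{j,k}+p_{i,k}p_{k,j}-p_{i,j}p_{i,k},\qquad
q_{\{i,j,k\}}=a_{i,j}(a_{i,k}-a_{j,k})+a_{i,k}a_{j,k}.
\end{equation}
For the rest of this section, $\vec p$ is regular. Set
\[
\alpha:=a_{1,n},\qquad \beta:=\max\{a_{1,n-1},a_{2,n}\},\qquad q_*:=\max_Tq_T\le1 .
\]
Thus $\alpha$ is the largest bias, and $\beta$ is the largest bias of a pair other than $\{1,n\}$. Let $\kappa_{i,j}:=a_{i,j}^2$ if $\{i,j\}\ne\{1,n\}$, and let $\kappa_{1,n}=\kappa_{n,1}:=\alpha\beta$. In both cases $\kappa_{i,j}\le a_{i,j}^2$.

\begin{lemma}\label{lem:regular}
The following hold.
\begin{enumerate}[(i)]
\item $|a_{i,j}a_{i,k}|\le q_{\{i,j,k\}}$ for all distinct $i,j,k$.
\item For every pair $\{i,j\}$, there is a label $k$ with $q_{\{i,j,k\}}\ge\kappa_{i,j}$.
\item $\beta^2\le\alpha\beta\le q_*\le2\alpha\beta$.
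\item $q_{\{1,c,n\}}\ge\max_ja_{c,j}^2$ for $1<c<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i<j<k$, and let $u\ge v$ be the numbers $a_{i,j},a_{j,k}$. Then $a_{i,k}\ge u\ge v\ge0$ and $q_{\{i,j,k\}}=a_{i,k}u+v(a_{i,k}-u)$. Therefore
\[
a_{i,k}u\le q_{\{i,j,k\}}\le2a_{i,k}u .
\]
This gives (i), (iv) and the upper bound in (iii). For (ii) with $i<j$, take $k=1$ if $i>1$, take $k=n$ if $i=1$ and $j<n$, and take one of $k=2$, $k=n-1$ if $(i,j)=(1,n)$. The last case also gives the lower bound in (iii).
\end{proof}

\begin{remark}\label{rem:recover}
If $\beta=0$, then $N(\vec p)\in\{n-2,n\}$ and all $q_T$ vanish. If $\beta>0$, then $N(\vec p)\le n-3$. In that case the triples $\{1,c,n\}$ with $q_{\{1,c,n\}}>0$ connect all the non-neutral labels, while $q_T=0$ whenever $T$ contains a neutral label. So the number of vanishing $\theta_k$ is $n-1$ in the first case and $N(\vec p)$ in the second. Hence Theorem~\ref{thm:JM} follows from Theorem~\ref{thm:main}, and also from Theorem~\ref{thm:general} with $m=1/2$.
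\end{remark}

\begin{lemma}\label{lem:move}
If $\beta<1/n$, then $\mu_{\{1,c,n\}}\gtrsim1$ for all $1<c<n$. If a label $j$ has $\max_i|a_{i,j}|<1/n$, then $\mu_{\{i,j\}}\gtrsim1$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Given $x$, remove $c$ and the later of the labels $1,n$, and reinsert them directly after the earlier one. This map is at most $n^2$-to-one. It reverses at most $2n$ pairs, none of which is $\{1,n\}$, so it multiplies $\mu(x)$ by at least $\bigl(\frac{n-1}{n+1}\bigr)^{2n}\ge2^{-6}$. This proves the first claim. For the second, move $j$ next to $i$ in the same way.
\end{proof}

\section{The deficit in the Greaves--Zhu inequality}

Let $H:=\sum_rF_r=(n-1)L$ and $\sigma_r:=\sin(r\pi/n)$. To each $g\in\R^{\Sn}$ we attach the functions
\[
w_r:=\sigma_r^{-1}F_rg\in W_r\qquad(1\le r\le n-1).
\]
Since $2/n\le\sigma_r\le1$ in this range, $\mc E(g):=\ip g{Hg}\approx\sum_r\norm{w_r}^2$. For $m>0$, set
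\[
\gamma_m:=1-2m\cos(\pi/n),\qquad \mc B_m(g):=\ip g{H^2g}-\gamma_m\mc E(g).
\]
The following identity is the proof of \eqref{eq:GZ} with all remainders kept; compare \cite[Proposition~3.2]{JM}.

\begin{proposition}\label{prop:sos}
For any parameter vector, any $m>0$ and any $g$,
\begin{equation}\label{eq:sos}
\mc B_m(g)=\sum_{|r-t|>1}\sigma_r^2\norm{F_tw_r}^2+\sum_{r=1}^{n-2}\sigma_r\sigma_{r+1}\,\mc C_r,
\end{equation}
where $\mc C_r:=m\norm{w_r}^2+m\norm{w_{r+1}}^2+2\ip{w_r}{w_{r+1}}$. Moreover, let $y_r:=(I-\Pi_r)w_r$ and $y_r':=(I-\Pi_r)w_{r+1}$. Then, for a constant $b_r\ge2$,
\begin{equation}\label{eq:local}
\mc C_r=b_r\norm{\Pi_rg}^2+m\norm{y_r'+m^{-1}F_{r+1}y_r}^2+m^{-1}\ip{y_r}{(m^2-s_{T_r})y_r},
\end{equation}
and the same holds with $(y_r,y_r',F_{r+1})$ replaced by $(y_r',y_r,F_r)$.
\end{proposition}

\begin{proof}
Expand $\norm{Hg}^2=\sum_{r,t}\ip{F_rg}{F_tg}$. For $|r-t|>1$, the summand equals $\norm{F_tF_rg}^2$. After subtracting $\gamma_m\mc E(g)$, the coefficient of $\norm{w_r}^2$ in the diagonal terms is $2m\cos(\pi/n)\sigma_r^2=m\sigma_r(\sigma_{r-1}+\sigma_{r+1})$. As $\sigma_0=\sigma_n=0$, this gives \eqref{eq:sos}.

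The components of $w_r$ and $w_{r+1}$ in $Z_r$ are $\Pi_rg/\sigma_r$ and $\Pi_rg/\sigma_{r+1}$, which accounts for the first term of \eqref{eq:local}. For the rest, complete the square using $\ip{y_r}{y_r'}=\ip{F_{r+1}y_r}{y_r'}$ and Lemma~\ref{lem:orbit}.
\end{proof}

From here until Section~\ref{sec:general}, $\vec p$ is regular and $\mc B:=\mc B_{1/2}$. We use the functions
\[
A_r(x):=a_{x_r,x_{r+1}},\qquad Q_r(x):=q_{T_r}\in[0,1].
\]

\begin{corollary}\label{cor:small}
For every $g$, each of the following quantities is $\lesssim\mc B(g)$:
\begin{enumerate}[(a)]
\item $\norm{F_tw_r}^2$ for $|r-t|>1$, and $\norm{w_t+2F_tw_r}^2$ for $|r-t|=1$;
\item $\norm{\Pi_rw_r}^2$, $\norm{\sqrt{Q_r}\,w_r}^2$ and $\norm{\sqrt{Q_r}\,w_{r+1}}^2$;
\item $(\norm{w_r}-\norm{w_{r+1}})^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $m=1/2$, the last term of \eqref{eq:local} is $\frac12\norm{\sqrt{Q_r}\,y_r}^2$. So all terms in \eqref{eq:sos} and \eqref{eq:local} are nonnegative. Since $\norm{w_r-y_r}^2+\norm{w_{r+1}-y_r'}^2\lesssim\norm{\Pi_rg}^2$, we obtain (a) and (b). By Lemma~\ref{lem:orbit},
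\[
\ip{w_r}{w_{r+1}}\ge\ip{y_r}{y_r'}\ge-\tfrac12\norm{w_r}\norm{w_{r+1}}.
\]
Hence $\mc C_r\ge\frac12(\norm{w_r}-\norm{w_{r+1}})^2$, which gives (c).
\end{proof}

Let $\varepsilon_k:=(n-1)(\lambda_k-\lambda_*)$. On an eigenvector of $L$ with eigenvalue $\lambda_k$, we have $\mc B=\varepsilon_k\mc E$. The min--max principle therefore gives
\begin{equation}\label{eq:minmax}
\varepsilon_k=\min_V\max_{0\ne g\in V}\frac{\mc B(g)}{\mc E(g)},
\end{equation}
where $V$ ranges over the $k$-dimensional spaces of functions containing no nonzero constant.

\section{The key sliding estimates}

The quantities in Corollary~\ref{cor:small}(b) involve triples of labels. We now show that they also control pairs.

\begin{proposition}\label{prop:slide}
For every pair of labels $\{i,j\}$ and every $g$,
\begin{align}
\kappa_{i,j}\sum_{r=1}^{n-1}\bigl\lVert w_r\one_{\{x_r,x_{r+1}\}=\{i,j\}}\bigr\rVert^2&\lesssim\mc B(g),\label{eq:slide1}\\
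\kappa_{i,j}\,\mu_{\{i,j\}}&\lesssim\sum_{k\ne i,j}q_{\{i,j,k\}}\,\mu_{\{i,j,k\}}.\label{eq:slide2}
\end{align}
\end{proposition}

\begin{proof}
Fix an ordering $\omega=(\omega_1,\dots,\omega_{n-2})$ of the other labels. Let $I_r$ consist of the two permutations that have $i,j$ in positions $r,r+1$ and the other labels in the order $\omega$. Then $I_r$ and $I_{r+1}$ lie in one $G_r$-orbit $\mc O_r$, whose triple is $\{i,j,\omega_r\}$. Write $q^{(r)}:=q_{\{i,j,\omega_r\}}$. By Lemma~\ref{lem:regular}(ii), there is an $r_0$ with $q^{(r_0)}\ge\kappa_{i,j}$.

We first consider a single step. Fix $r\le n-2$, put $k:=\omega_r$, and let $b:=\max\{|a_{i,k}|,|a_{j,k}|\}$. By Lemma~\ref{lem:regular}(i),
\begin{equation}\label{eq:pay}
|a_{i,j}|\,b\le q^{(r)}\le\sqrt{q^{(r)}} .
\end{equation}
Denote an element of $\mc O_r$ by its labels in positions $r,r+1,r+2$, and let $[x]:=\one_{\{x\}}/\sqrt{\mu(x)}$. Define
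\[
e_{ij|k}:=\sqrt{p_{j,i}}\,[ijk]-\sqrt{p_{i,j}}\,[jik],\qquad
e_{k|ij}:=\sqrt{p_{j,i}}\,[kij]-\sqrt{p_{i,j}}\,[kji].
\]
These are unit vectors spanning the functions in $W_r$ supported on $I_r$ and the functions in $W_{r+1}$ supported on $I_{r+1}$, respectively. The vectors $e_{ij|k},e_{ki|j},e_{jk|i}$ form an orthonormal basis of $W_r$ on $\mc O_r$, and taking inner products gives
\[
F_re_{k|ij}=\sqrt{p_{j,i}p_{i,k}}\,e_{ki|j}+\sqrt{p_{i,j}p_{j,k}}\,e_{jk|i}.
\]
The vector
\[
e_*:=\sqrt{p_{k,i}p_{k,j}}\,e_{ij|k}+\sqrt{p_{j,i}p_{j,k}}\,e_{ki|j}+\sqrt{p_{i,j}p_{i,k}}\,e_{jk|i}
\]
is a multiple of $\sgn/\mu$ on $\mc O_r$, so it lies in $Z_r$. Its norm is at most $\sqrt3$. Each of $\sqrt{p_{i,k}},\sqrt{p_{k,i}},\sqrt{p_{j,k}},\sqrt{p_{k,j}}$ is within $b$ of $\sqrt{1/2}$. Comparing coefficients, we find
\begin{equation}\label{eq:transport}
\bigl\lVert F_re_{k|ij}+\tfrac12e_{ij|k}-e_*\bigr\rVert=O(b),
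\end{equation}
where $O(\cdot)$ hides only an absolute constant.

Let $Y_r:=\norm{w_r\one_{I_r}}$, so that $Y_r=|\ip{w_r}{e_{ij|k}}|$ and $Y_{r+1}=|\ip{w_{r+1}}{e_{k|ij}}|$. Writing $\norm f_{\mc O}:=\norm{f\one_{\mc O}}$, set
\[
R_r:=\norm{w_{r+1}+2F_{r+1}w_r}_{\mc O_r}+\norm{\Pi_rw_r}_{\mc O_r}+\sqrt{q^{(r)}}\,\norm{w_r}_{\mc O_r}.
\]
Since $w_r\in W_r$ and $e_{k|ij}\in W_{r+1}$,
\[
\ip{w_{r+1}}{e_{k|ij}}=\ip{w_{r+1}+2F_{r+1}w_r}{e_{k|ij}}-2\ip{w_r}{F_re_{k|ij}}.
\]
Substituting \eqref{eq:transport} and using \eqref{eq:pay}, we get
\[
\sqrt{\kappa_{i,j}}\,|Y_{r+1}-Y_r|\le|a_{i,j}|\,|Y_{r+1}-Y_r|=O(R_r).
\]
Also $\sqrt{\kappa_{i,j}}\,Y_{r_0}\le R_{r_0}$. Telescoping from $r_0$ gives $\kappa_{i,j}\sum_rY_r^2\lesssim\sum_rR_r^2$. For fixed $r$, different orderings $\omega$ give different orbits $\mc O_r$. Summing over $\omega$ and applying Corollary~\ref{cor:small} proves \eqref{eq:slide1}.

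For \eqref{eq:slide2}, note that $\mu(I_{r+1})/\mu(I_r)=p_{k,i}p_{k,j}/(p_{i,k}p_{j,k})$. Hence
\[
\frac{|\mu(I_{r+1})-\mu(I_r)|}{\mu(I_{r+1})+\mu(I_r)}=\frac{|a_{i,k}+a_{j,k}|}{1+a_{i,k}a_{j,k}}\le\min\Bigl\{1,\frac{2b}{1-b^2}\Bigr\}\le3b .
\]
By \eqref{eq:pay}, $\kappa_{i,j}|\mu(I_{r+1})-\mu(I_r)|\le3q^{(r)}\mu(\mc O_r)$. Also $\kappa_{i,j}\mu(I_{r_0})\le q^{(r_0)}\mu(\mc O_{r_0})$. Telescoping and summing over $\omega$ as before proves \eqref{eq:slide2}.
\end{proof}

For $\phi\in\R^n$, let $d_r=d_r(\phi):=\phi(x_r)-\phi(x_{r+1})$, and define the pair form
\[
\mc P(\phi):=\sum_{i<j}a_{i,j}^2\,\mu_{\{i,j\}}(\phi_i-\phi_j)^2=\sum_{r=1}^{n-1}\norm{A_rd_r}^2 .
\]
Directly from the definition of $\mc D$, we have
\begin{equation}\label{eq:D}
\mc D(\phi)\approx\sum_{r=1}^{n-2}\Bigl(\norm{\sqrt{Q_r}\,d_r}^2+\norm{\sqrt{Q_r}\,d_{r+1}}^2\Bigr),\qquad \mc D(\phi)\lesssim q_*|\phi|^2 .
\end{equation}

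\begin{corollary}\label{cor:slide}
The following hold.
\begin{enumerate}[(i)]
\item $q_*\sum_r\norm{A_rw_r}^2\lesssim\mc B(g)$ for every $g$.
\item If $\beta\ge1/n$ or $\phi_1=\phi_n$, then $\mc P(\phi)\lesssim\mc D(\phi)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:regular}(iii), $q_*a_{i,j}^2\le2\kappa_{i,j}$ for every pair. So (i) follows by summing \eqref{eq:slide1} over pairs. Under either hypothesis of (ii), $a_{i,j}^2(\phi_i-\phi_j)^2\le n\kappa_{i,j}(\phi_i-\phi_j)^2$ for every pair, and \eqref{eq:slide2} applies.
\end{proof}

\section{The first \texorpdfstring{$n$}{n} eigenvalues}

In this section we prove Theorem~\ref{thm:main}. Since $\lambda_k-\lambda_*\approx\varepsilon_k$, we work with $\varepsilon_k$.

\subsection{Lower bound}
Given $g$, define
\[
\xi_r:=2\sum_{t=1}^{n-1}\Bigl(\one_{t\ge r}-\frac tn\Bigr)w_t\qquad(1\le r\le n).
\]
Then $\xi_r-\xi_{r+1}=2w_r$, $\sum_r\xi_r=0$ and $\E\xi_r=0$. By Corollary~\ref{cor:small}(a), up to errors of squared norm $\lesssim\mc B(g)$, the projection $F_t$ fixes $w_t$, sends $w_{t\pm1}$ to $-w_t/2$, and annihilates the other $w_r$. The coefficient $\one_{t\ge r}-t/n$ vanishes at $t=0$ and at $t=n$. Taking its second difference in $t$, we obtain
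\begin{equation}\label{eq:xi}
\bigl\lVert F_t\xi_r-(\one_{t=r}-\one_{t=r-1})w_t\bigr\rVert^2\lesssim\mc B(g)\qquad(1\le t\le n-1,\ 1\le r\le n).
\end{equation}
The next proposition rests on the fact that $\xi_r$ is close to a function of the label $x_r$ alone, and that this function does not depend on $r$.

\begin{proposition}\label{prop:phi}
There is a linear map $g\mapsto\phi$ from $\R^{\Sn}$ to $\one^\perp\subset\R^n$ such that
\[
q_*\sum_r\norm{2w_r-d_r(\phi)}^2\lesssim\mc B(g)\qquad\text{and}\qquad\mc D(\phi)\lesssim\mc B(g).
\]
\end{proposition}

\begin{proof}
For each label $c$, let $\psi_c(x):=\xi_r(x)$, where $r$ is the position of $c$ in $x$. Put $\phi_c:=\E\psi_c$. Since $\sum_c\psi_c=\sum_r\xi_r=0$, we have $\phi\in\one^\perp$.

We estimate $F_t\psi_c$ on each pair $\{x,x^{\tau_t}\}$. If $c$ is in a position $r\notin\{t,t+1\}$, then $F_t\psi_c=F_t\xi_r$ on this pair. Otherwise, we may assume that $x_t=c$ and $x_{t+1}=j$. With $\bar\xi_t:=(\xi_t+\xi_{t+1})/2$, the function $\psi_c$ equals $\bar\xi_t+w_t$ at $x$ and $\bar\xi_t-w_t$ at $x^{\tau_t}$. Since $w_t\in W_t$, we have $p_{c,j}w_t(x)+p_{j,c}w_t(x^{\tau_t})=0$. It follows that
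\[
F_t\psi_c=F_t\bar\xi_t-a_{c,j}w_t\qquad\text{on }\{x,x^{\tau_t}\}.
\]
By \eqref{eq:xi}, the functions $F_t\bar\xi_t$ and $F_t\xi_r$ with $r\notin\{t,t+1\}$ have squared norm $\lesssim\mc B(g)$. Hence $\norm{F_t\psi_c}^2\lesssim\mc B(g)+\norm{A_tw_t}^2$. Now \eqref{eq:poincare} and Corollary~\ref{cor:slide}(i) give
\[
q_*\norm{\xi_r-\phi(x_r)}^2\le q_*\sum_c\norm{\psi_c-\phi_c}^2\lesssim\mc B(g).
\]
As $2w_r=\xi_r-\xi_{r+1}$, this proves the first estimate. The second follows from the first by \eqref{eq:D}, Corollary~\ref{cor:small}(b) and the bound $Q_r\le q_*$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(1)]
If $q_*=0$, then $\theta_k=0$ and there is nothing to prove. Let $q_*>0$, and let $V$ attain the minimum in \eqref{eq:minmax}. For $g\in V$, Proposition~\ref{prop:phi} gives
\[
\mc E(g)\lesssim|\phi|^2+\frac{\varepsilon_k}{q_*}\mc E(g),\qquad\mc D(\phi)\lesssim\varepsilon_k\mc E(g).
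\]
Suppose that $\varepsilon_k\le n^{-C_0}q_*$, where $C_0$ is a sufficiently large absolute constant. Then $\mc E(g)\lesssim|\phi|^2$. So $g\mapsto\phi$ is injective on $V$, and $\mc D(\phi)\lesssim\varepsilon_k|\phi|^2$ on a $k$-dimensional subspace of $\one^\perp$. Hence $\theta_k\lesssim\varepsilon_k$. If instead $\varepsilon_k>n^{-C_0}q_*$, then \eqref{eq:D} gives $\theta_k\lesssim q_*\lesssim\varepsilon_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Only the lower bound needs proof. The functions of $x_1$ with mean zero form a space of dimension $n-1$. So every $n$-dimensional space $V$ contains some $g\ne0$ with $\E[\xi_1\mid x_1]=0$. For this $g$, \eqref{eq:poincare1} and \eqref{eq:xi} give $\norm{\xi_1}^2\lesssim\mc B(g)$. Then \eqref{eq:xi} with $t=r=1$ gives $\norm{w_1}^2\lesssim\mc B(g)$, and Corollary~\ref{cor:small}(c) gives $\mc E(g)\lesssim\mc B(g)$. By \eqref{eq:minmax}, $\varepsilon_n\gtrsim1$.
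\end{proof}

\subsection{Upper bound}
Let $\eta$ be a real function on the subsets of $[n]$. Write $\eta_r:=\eta(S_r)$ for $0\le r\le n$, and set
\[
g_\eta:=\sum_{r=1}^{n-1}\sigma_r\eta_r,\qquad \Delta_r:=2(I-F_r)\eta_r-\eta_{r-1}-\eta_{r+1}.
\]

\begin{lemma}\label{lem:test}
For $g=g_\eta$, we have $w_r=F_r\eta_r$ and
\[
\mc B(g)\le\sum_{r=1}^{n-2}\Bigl(\norm{\Delta_r}^2+\norm{\sqrt{Q_r}\,w_r}^2\Bigr).
\]
\end{lemma}

\begin{proof}
The function $\eta_r$ is $\tau_t$-invariant for every $t\ne r$. Hence $w_r=F_r\eta_r$, $F_tw_r=0$ for $|r-t|>1$, and $\Pi_rg=0$. For the same reason,
\[
w_{r+1}+2F_{r+1}w_r=F_{r+1}(\eta_{r+1}+2F_r\eta_r)=-F_{r+1}\Delta_r .
\]
Now apply Proposition~\ref{prop:sos} with $m=1/2$.
\end{proof}

If $x_r=i$, $x_{r+1}=j$ and $S=S_{r-1}$, then, writing $Si$ for $S\cup\{i\}$,
\begin{equation}\label{eq:square}
\begin{aligned}
w_r&=p_{j,i}\bigl(\eta(Si)-\eta(Sj)\bigr),\\
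\Delta_r&=a_{i,j}\bigl(\eta(Si)-\eta(Sj)\bigr)+\bigl[\eta(Si)+\eta(Sj)-\eta(S)-\eta(Sij)\bigr].
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:top}
We have $\varepsilon_{n-1}\lesssim q_*$.
\end{lemma}

\begin{proof}
If $\beta>1/2$, then $q_*\ge1/4$ and the claim is trivial. Otherwise, for $\phi\in\one^\perp$, let
\[
\eta(S):=\sum_{c\in S}\phi_c+\alpha(\phi_1-\phi_n)\one_{\{1,n\}\subseteq S}.
\]
If $\{i,j\}=\{1,n\}$, the two terms of $\Delta_r$ in \eqref{eq:square} cancel. For any other pair, the bracket vanishes and $p_{j,i}\ge1/4$, so $|\Delta_r|\le4\beta|w_r|$. By Lemmas~\ref{lem:test} and~\ref{lem:regular}(iii),
\[
\mc B(g_\eta)\lesssim(\beta^2+q_*)\,\mc E(g_\eta)\lesssim q_*\,\mc E(g_\eta).
\]
If $\phi\ne0$, then $w_1=F_1\phi(x_1)\ne0$, so $g_\eta$ is not constant. Thus \eqref{eq:minmax} applies with $k=n-1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(1)]
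By Lemma~\ref{lem:top}, we may assume that $q_*>0$ and $\theta_k\le n^{-C_1}q_*$, where $C_1$ is a sufficiently large absolute constant. Let $U\subseteq\one^\perp$ be a $k$-dimensional space on which $\mc D(\phi)\le\theta_k|\phi|^2$.

For $\phi\in U$, let $\tilde\phi:=\phi$ if $\beta\ge1/n$. If $\beta<1/n$, obtain $\tilde\phi$ from $\phi$ by replacing both $\phi_1$ and $\phi_n$ by their average. In the second case, Lemma~\ref{lem:regular}(ii), (iii) and Lemma~\ref{lem:move} give $q_*(\phi_1-\phi_n)^2\lesssim\mc D(\phi)$. So in both cases, by \eqref{eq:D} and Corollary~\ref{cor:slide}(ii),
\begin{equation}\label{eq:tilde}
q_*|\phi-\tilde\phi|^2+\mc D(\tilde\phi)+\mc P(\tilde\phi)\lesssim\theta_k|\phi|^2 .
\end{equation}
Take $\eta(S):=\sum_{c\in S}\tilde\phi_c$ and $g:=g_\eta$, and write $d_r=d_r(\tilde\phi)$. By \eqref{eq:square}, $\Delta_r=A_rd_r$ and $2w_r=d_r-A_rd_r$. In particular $|w_r|\le|d_r|$, so Lemma~\ref{lem:test}, \eqref{eq:D} and \eqref{eq:tilde} give
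\[
\mc B(g)\lesssim\mc P(\tilde\phi)+\mc D(\tilde\phi)\lesssim\theta_k|\phi|^2 .
\]
Since $\tilde\phi\in\one^\perp$, we have $|\tilde\phi|^2\lesssim\sum_rd_r(x)^2$ for every $x$. Therefore
\[
|\phi|^2\lesssim|\phi-\tilde\phi|^2+\mc E(g)+\mc P(\tilde\phi)\lesssim\mc E(g)+\frac{\theta_k}{q_*}|\phi|^2 .
\]
By the choice of $C_1$, we conclude that $|\phi|^2\lesssim\mc E(g)$. The functions $g$ thus form a $k$-dimensional space with no nonzero constant, on which $\mc B\lesssim\theta_k\mc E$. By \eqref{eq:minmax}, $\varepsilon_k\lesssim\theta_k$.
\end{proof}

\section{The sharp stability bound}

In this section we prove Theorem~\ref{thm:stability} and Corollary~\ref{cor:mono}. Let $\rho:=p_{n,1}/p_{1,n}\le1$. An adjacent transposition multiplies $\mu(x)$ by at least $\rho$, and
\[
\frac{1+\rho}2=\frac1{2p_{1,n}} .
\]

\subsection{Lower bound}

\begin{proposition}\label{prop:cut}
For every partition of $[n]$ into nonempty sets $X$ and $Y$,
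\[
\sum_{i\in X,\,j\in Y}a_{i,j}^2\,\mu_{\{i,j\}}\gtrsim\min\bigl\{\delta(\vec p)^2,\ (2p_{1,n})^{-n}\bigr\}.
\]
\end{proposition}

\begin{proof}
We may assume that $\delta:=\delta(\vec p)>0$. Call a pair \emph{crossing} if it meets both $X$ and $Y$, and \emph{heavy} if $|a_{i,j}|\ge n^{-2}$. For $u>0$, let $\Gamma_u$ be the graph of pairs with $|a_{i,j}|\ge u$. By regularity, if $\Gamma_u$ has an edge, then $\{1,n\}$ is an edge and every non-isolated vertex is adjacent to $1$ or $n$. So all edges of $\Gamma_u$ lie in one component. In particular, $\Gamma_\delta$ is connected.

Suppose first that no crossing pair is heavy. Then all heavy pairs lie on one side of the partition, say in $X$. Since $\Gamma_\delta$ is connected, there are $i\in X$ and $j\in Y$ with $|a_{i,j}|\ge\delta$. The label $j$ lies in no heavy pair, so $\mu_{\{i,j\}}\gtrsim1$ by Lemma~\ref{lem:move}, and we are done.

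Now fix a heavy crossing pair $i\in X$, $j\in Y$. Let $B$ be the event that some heavy crossing pair is adjacent. It suffices to show that $\mu(B)\gtrsim(2p_{1,n})^{-n}$. Define
\[
D_{X,Y}(x):=\min_{0\le t\le n}\bigl(|\{r\le t:x_r\in X\}|+|\{r>t:x_r\in Y\}|\bigr).
\]
Let $D(x):=D_{X,Y}(x)$ if $i$ precedes $j$ in $x$, and $D(x):=D_{Y,X}(x)$ otherwise.

\medskip\noindent
\emph{Step 1: $\mu(B)\gtrsim\E\rho^D$.} Suppose that $i$ precedes $j$ in $x$; the other case is symmetric. Let $t$ attain the minimum in $D_{X,Y}(x)$. Among the labels between $i$ and $j$, move $i$ to the right past those in positions at most $t$, and then move $j$ to the left past the others. Do this one transposition at a time, and stop as soon as the permutation lies in $B$. This happens at the latest when $i$ and $j$ meet.

We make at most $n$ transpositions. At most $D(x)$ of them exchange a non-crossing pair, and the others exchange crossing pairs that are not heavy. So the final permutation has probability $\gtrsim\rho^{D(x)}\mu(x)$. Only $i$ and $j$ are moved, so the map to the final permutation is at most $n^2$-to-one. Summing over $x$ proves the claim.

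\medskip\noindent
\emph{Step 2: uniform interleavings.} Fix an ordering of $X$ and an ordering of $Y$. Let $\Omega$ be the set of their interleavings, identified with words in the letters $X$ and $Y$, and let $\nu$ be the uniform measure on $\Omega$. We claim that
\begin{equation}\label{eq:expose}
\E_\nu\rho^{D_{X,Y}}\ge\Bigl(\frac{1+\rho}2\Bigr)^n=(2p_{1,n})^{-n},
\end{equation}
and likewise for $D_{Y,X}$. Reveal the word one letter at a time, as follows. If at most half of the hidden letters are $X$'s, reveal the leftmost hidden letter and pay $1$ if it is an $X$. Otherwise, reveal the rightmost hidden letter and pay $1$ if it is a $Y$. At each step, the conditional probability of paying is at most $1/2$. The total payment is at least $D_{X,Y}$, as one sees by taking $t$ to be the number of letters revealed from the left. This proves \eqref{eq:expose}.

\medskip\noindent
\emph{Step 3: comparison with $\mu$.} Partition each $\Omega$ into cells according to the relative order of every heavy crossing pair, and let $\Lambda\subseteq\Omega$ be a nonempty cell. If exchanging two adjacent letters of $x\in\Lambda$ leads out of $\Lambda$, then $x\in B$. The word of a uniformly random permutation has law $\nu$. So \eqref{eq:poincare} for $\punif$, applied to the indicator that the word belongs to $\Lambda$, gives
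\[
\nu(\Lambda)\,\nu(\Omega\setminus\Lambda)\lesssim\nu(\Lambda\cap B),\qquad\text{that is,}\qquad\nu(\Omega\setminus\Lambda)\lesssim\nu(B\mid\Lambda).
\]
The order of $i$ and $j$ is fixed on $\Lambda$, so $D$ agrees on all of $\Lambda$ with one of $D_{X,Y}$ and $D_{Y,X}$. By \eqref{eq:expose},
\[
(2p_{1,n})^{-n}\le\E_\nu[\rho^D\mid\Lambda]+\nu(\Omega\setminus\Lambda)\lesssim\E_\nu[\rho^D+\one_B\mid\Lambda].
\]
Two elements of $\Lambda$ differ in the order of at most $n^2/4$ pairs, none of them heavy. So $\mu$ is constant on $\Lambda$ up to an absolute factor, and we may replace $\nu$ by $\mu$ in the last expectation. Averaging over all cells of all the sets $\Omega$ gives $(2p_{1,n})^{-n}\lesssim\E\rho^D+\mu(B)$, and Step~1 completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:stability}]
By Theorem~\ref{thm:main}, it suffices to bound $\mc D(\phi)$ from below for unit vectors $\phi\in\one^\perp$. If $\beta<1/n$, then Lemma~\ref{lem:regular}(iv) and Lemma~\ref{lem:move} give
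\[
\mc D(\phi)\gtrsim\delta(\vec p)^2\sum_c(\phi_c-\phi_1)^2\ge\delta(\vec p)^2 .
\]
If $\beta\ge1/n$, then $\mc D(\phi)\gtrsim\mc P(\phi)$ by Corollary~\ref{cor:slide}(ii). When the entries of $\phi$ are sorted, two consecutive ones differ by at least $n^{-3/2}$. Splitting the labels at this point gives a partition with $(\phi_i-\phi_j)^2\ge n^{-3}$ for all $i\in X$ and $j\in Y$. Now apply Proposition~\ref{prop:cut}.
\end{proof}

\subsection{Upper bound}
Let $\ell:=\lfloor n/2\rfloor$. For $1/2\le p<1$, define $\vec p^{\,\star}(p)$ by
\[
p_{1,j}=p\quad(j>\ell),\qquad p_{i,n}=p\quad(i\le\ell),\qquad p_{i,j}=\tfrac12\quad\text{for all other }i<j .
\]
This vector is regular, and it has $p_{1,n}=p$ and $\delta(\vec p^{\,\star}(p))=2p-1$. Its biased pairs form two stars, centered at $1$ and $n$, joined by the edge $\{1,n\}$.

\begin{proposition}\label{prop:star}
For $\vec p=\vec p^{\,\star}(p)$, we have $\lambda_K-\lambda_*\lesssim(2p)^{-n}$.
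\end{proposition}

\begin{proof}
Let $I:=\{2,\dots,\ell\}$ and $J:=\{\ell+1,\dots,n-1\}$, and let $X:=\{1\}\cup J$. The only biased pair with exactly one label in $X$ is $\{1,n\}$. So a triple $T$ that meets both $X$ and its complement, and does not contain $\{1,n\}$, has two unbiased pairs. For such a triple, $q_T=0$. Evaluating $\mc D$ at $\one_X-(|X|/n)\one$ and using Theorem~\ref{thm:main}, we get
\[
\lambda_K-\lambda_*\lesssim\max_{1<c<n}\mu_{\{1,c,n\}}.
\]

We have $\mu(x)\propto\rho^{v(x)}$, where $v(x)$ is the number of biased pairs that appear in decreasing order in $x$. The normalizing sum is at least $(n-2)!$, because $v(x)=0$ whenever $x_1=1$ and $x_n=n$. Suppose that $1,c,n$ occupy consecutive positions of $x$. Let $y$ be the ordering of $I\cup J$ induced by $x$, and let $t$ be the number of its labels that precede the label $1$. The labels $y_r$ with $r>t+1$ come after $n$, so
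\[
v(x)\ge v_t(y):=|\{r\le t:y_r\in J\}|+|\{r>t+1:y_r\in I\}| .
\]
Each pair $(y,t)$ arises from at most four such $x$. Hence $\mu_{\{1,c,n\}}\le4\sum_{t=0}^{n-2}\E_y\rho^{v_t(y)}$, where $y$ is uniformly random.

Since $|I|$ and $|J|$ differ by at most one, the word in the letters $I,J$ defined by $y$ is a sequence of $n-2$ fair coin tosses, conditioned on an event of probability at least $1/(n-1)$. Therefore
\[
\E_y\rho^{v_t(y)}\le(n-1)\Bigl(\frac{1+\rho}2\Bigr)^{n-3}\lesssim(2p)^{-n}.\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:stability}]
If $(2p)^{-n}\le\delta^2$, take $\vec p^{\,\star}(p)$ and use Proposition~\ref{prop:star}. Otherwise, take $p_{i,j}=(1+\delta)/2$ for all $i<j$. Then $q_*=\delta^2$, so Lemma~\ref{lem:top} gives $\lambda_K-\lambda_*\lesssim\delta^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mono}]
Let $\vec p=\vec p^{\,\star}(3/4)$. Then $(1-t)\vec p+t\punif=\vec p^{\,\star}(\frac12+\frac{1-t}4)$; denote its spectral gap by $\lambda(t)$. Proposition~\ref{prop:star} gives $\lambda(0)-\lambda_*\lesssim(2/3)^n$. At $t_0=1-2/n$, the bound \eqref{eq:stability} gives
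\[
\lambda(t_0)-\lambda_*\gtrsim\min\{n^{-2},(1+1/n)^{-n}\}=n^{-2}.
\]
Since $\lambda(1)=\lambda_*$, we have $\lambda(t_0)>\max\{\lambda(0),\lambda(1)\}$ for large $n$. This rules out both monotonicity and convexity.
\end{proof}

\section{Equality without regularity}\label{sec:general}

We now prove Theorem~\ref{thm:general}. Let $\vec p$ be arbitrary, let $m\ge m_{\vec p}$, and assume that $\gamma_m>0$. Call a real function $\phi$ on a set of labels $A$ \emph{admissible} if it is constant on every triple $T\subseteq A$ with $s_T<m^2$. We must show that $\ker(H-\gamma_mI)$ has the same dimension as the space of admissible functions on $[n]$ modulo constants.

\subsection{Upper bound}
This direction follows the approach of \cite[Section~4]{JM} and \cite[Section~3]{GZ}. Suppose that $Hg=\gamma_mg$. Then $\mc B_m(g)=0$, so all the nonnegative terms in Proposition~\ref{prop:sos} vanish. In particular, $\Pi_rg=0$ and $w_{r+1}=-m^{-1}F_{r+1}w_r$ for all $r\le n-2$. Hence $w_1$ determines $g=\gamma_m^{-1}\sum_r\sigma_rw_r$.

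Since $F_tw_1=0$ for $t\ge3$, the function $w_1$ depends only on $(x_1,x_2)$. Put
\[
U_{i,j}:=w_1(i,j,\dots)-w_1(j,i,\dots).
\]
By Lemma~\ref{lem:orbit}, the condition $\Pi_1w_1=0$ says that $U_{i,j}+U_{j,k}+U_{k,i}=0$ for all distinct $i,j,k$. So $U_{i,j}=\phi_i-\phi_j$ for a function $\phi$ that is unique up to a constant, and $w_1=F_1w_1=F_1\phi(x_1)$. The last term of \eqref{eq:local} shows that $w_1$ vanishes on every $G_1$-orbit with $s_T<m^2$, so $\phi$ is admissible. The linear map $g\mapsto\phi$ is injective, which gives the upper bound.

\subsection{Lower bound}
For a function $\phi$ on $A$ and a label $j\in A$, define a function on $A\setminus\{j\}$ by
\[
(R_j\phi)(i):=m^{-1}p_{i,j}(\phi_i-\phi_j).
\]
Note that $R_j$ annihilates constants.

\begin{lemma}\label{lem:R}
Let $\phi$ be admissible on $A$, and let $j,k\in A$ be distinct. Then $R_j\phi$ is admissible, and $R_kR_j\phi-R_jR_k\phi$ is constant.
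\end{lemma}

\begin{proof}
By \eqref{eq:sq},
\[
(R_kR_j\phi-R_jR_k\phi)(i)=m^{-2}s_{\{i,j,k\}}(\phi_j-\phi_k).
\]
If $\phi_j\ne\phi_k$, then $s_{\{i,j,k\}}=m^2$ for every $i\in A\setminus\{j,k\}$. So the right side always equals $\phi_j-\phi_k$, which proves the second claim.

For the first claim, let $T\subseteq A\setminus\{j\}$ be a triple with $s_T<m^2$. If $\phi_j$ equals the value of $\phi$ on $T$, then $R_j\phi$ vanishes on $T$. Otherwise, every triple formed by $j$ and two labels of $T$ has $q$-value $q_0:=1-4m^2$. It then suffices to show that $b_i:=a_{i,j}$ is constant on $T$.

Suppose not. Then we can write $T=\{u,v,z\}$ so that $b_z\notin\{b_u,b_v\}$. By \eqref{eq:sq},
\[
a_{i,z}=\frac{q_0-b_ib_z}{b_i-b_z}\qquad(i=u,v).
\]
With $\zeta:=(b_z^2-q_0)/\bigl((b_u-b_z)(b_v-b_z)\bigr)$, this yields
\[
a_{u,z}-a_{v,z}=\zeta(b_u-b_v),\qquad a_{u,z}a_{v,z}-q_0=\zeta(b_ub_v-q_0).
\]
Using \eqref{eq:sq} again, $q_T-q_0=\zeta(q_{\{u,v,j\}}-q_0)=0$. This contradicts $s_T<m^2$.
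\end{proof}

Let $\phi$ be admissible on $[n]$. By Lemma~\ref{lem:R}, applying the operators $R_j$ for $j\in S$ in any order gives an admissible function on $[n]\setminus S$, and the result depends on the order only through an additive constant. Fix one such function $\phi^S$ for each proper subset $S$, with $\phi^\emptyset=\phi$, and set
\[
v_r:=F_r\bigl[\phi^{S_{r-1}}(x_r)\bigr]=p_{x_{r+1},x_r}\bigl(\phi^{S_{r-1}}(x_r)-\phi^{S_{r-1}}(x_{r+1})\bigr)\qquad(1\le r\le n-1).
\]
This function depends only on $(S_{r-1},x_r,x_{r+1})$, so $F_tv_r=0$ for $|r-t|>1$.

Now let $r\le n-2$. The function $-m^{-1}v_r=(R_{x_r}\phi^{S_{r-1}})(x_{r+1})$ differs from $\phi^{S_r}(x_{r+1})$ by a $\tau_{r+1}$-invariant function. Hence $F_{r+1}v_r=-mv_{r+1}$. Since $\phi^{S_{r-1}}(x_r)$ is $\tau_{r+1}$-invariant, $v_r$ is orthogonal to $Z_r$. By admissibility, $v_r$ vanishes wherever $s_{T_r}<m^2$. Lemma~\ref{lem:orbit} therefore gives
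\[
F_rv_{r+1}=-m^{-1}F_rF_{r+1}v_r=-mv_r .
\]
Consequently, $g:=\sum_r\sigma_rv_r$ satisfies
\[
F_rg=(\sigma_r-m\sigma_{r-1}-m\sigma_{r+1})v_r=\gamma_m\sigma_rv_r\qquad(1\le r\le n-1),
\]
and so $Hg=\gamma_mg$. The map $\phi\mapsto g$ is linear, and $F_1g=\gamma_m\sigma_1F_1\phi(x_1)$ vanishes only when $\phi$ is constant. This gives the lower bound and completes the proof of Theorem~\ref{thm:general}.\qed

\end{document}
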